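# Pop-stack sorting is almost always as slow as its worst case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pop-stack sorting map reverses every descending run of a permutation. Ungar proved that $n-1$ passes sort every permutation of size $n$. Defant conjectured that a random permutation needs $(1-o(1))n$ passes, and the best known lower bound was Lichev's $0.503n$. We prove the conjecture with a power-saving error term. We also prove Defant's conjecture for the Coxeter groups of types $B$ and $D$, and we determine the limit shape of a random permutation at every stage of the sorting.

## 1. Introduction

A *run* of a permutation is a maximal decreasing sequence of consecutive entries. The map $\mathsf{Pop}$ reverses every run. Let $T(\pi)$ be the least $t$ such that $\mathsf{Pop}^t(\pi)$ is the identity.

More generally, for an element $\omega$ of a finite Coxeter group, $\mathsf{Pop}(\omega)=\omega\, w_0(D_R(\omega))$. Here $D_R(\omega)$ is the right descent set and $w_0(J)$ is the longest element of the parabolic subgroup generated by $J$. We define $T(\omega)$ in the same way.

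### Previous results

The worst case is well understood. Ungar [9] proved that $\max T=n-1$ on $S_n$; see also [1]. Defant [5] proved that $\max T=h-1$ on every finite irreducible Coxeter group, where $h$ is the Coxeter number. Defant and Williams [7] extended this to crystals.

Much less was known about the typical case. Asinowski, Banderier and Hackl [2] raised the question of the average of $T$. Defant conjectured that it is asymptotic to $n$ on $S_n$ [4, Conjecture 4.3], and asymptotic to $h$ in types $B$ and $D$ [5, Conjecture 6.1].

After the first pass an entry moves at most two places per pass. This gives Defant's lower bound $(\frac12-o(1))n$. The best previous result that I know of is due to Lichev [8]: $T\ge 0.503n$ with probability tending to $1$.

### New results

Below, $c$ and $C$ are positive absolute constants and $n$ is sufficiently large.

**Theorem A.** *Let $\pi$ be uniform in $S_n$. With probability at least $1-e^{-c\log^2 n}$,*
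$$n-Cn^{37/38}\le T(\pi)\le n-1 .$$
*Moreover, $n-Cn^{37/38}\le \mathbb E\,T(\pi)\le n-c\sqrt n$.*

**Theorem B.** *Let $\omega$ be uniform in the Coxeter group $B_n$ or $D_n$, so that $h=2n$ or $h=2n-2$. With probability at least $1-e^{-c\log^2 n}$,*
$$h-Cn^{37/38}\le T(\omega)\le h-1 .$$

Thus, in every finite irreducible Coxeter group of large rank, almost every forward orbit has nearly the maximum size $h$.

**Theorem C (limit shape).** *Let $\pi$ be uniform in $S_n$. With probability at least $1-e^{-c\log^2 n}$, simultaneously for all $1\le t,i,k\le n$,*
$$\frac1n\,\#\{j\le i:\ \mathsf{Pop}^t(\pi)(j)\le k\}=F_{t/n}\Big(\frac in,\frac kn\Big)+O(n^{-1/38}),$$
*where*
$$F_\tau(x,u)=\min\{x,\ u,\ xu+\tau\min(u,1-u)\}.$$

I have not optimized the exponent $37/38$. The exact order of $n-\mathbb E\,T$ remains open.

### The idea of the proof

We must show that entries travel at speed at most $1+o(1)$. There is no local reason for this. If $\mathsf L$, $\mathsf M$, $\mathsf S$ stand for large, medium and small entries, then $\mathsf{Pop}$ reproduces the pattern
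$$\cdots\mathsf{L\,M\,S\,M\,L\,M\,S\,M}\cdots$$
shifted by two places. The medium entries stay at rest and all others move at speed $2$.

We show that a random permutation cannot settle into such a state. The main tool is a counting inequality (Lemma 8). It implies that few of the entries at rest have been transported across any given point. The moving entries alternate between large and small. Together these facts force the number of large entries minus the number of small entries to be almost zero on every subinterval of a long stretch of the *initial* permutation. This contradicts the central limit theorem. A parity argument then gives the speed limit.

Projecting to two-letter words by a threshold is standard in this subject [1, 2, 9]. Max-plus formulas for height functions are standard for exclusion processes. Limit shapes for sorting with a fixed schedule of comparisons, including the odd-even schedule, appear in [6]. The difficulty with $\mathsf{Pop}$ is that its schedule depends on the input.

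## 2. Words and height functions

A *word* is a sequence of $n$ distinct numbers in $(0,1)$, called its *entries*. Let $\sigma_0$ be a word in the image of $\mathsf{Pop}$, and put $\sigma_t=\mathsf{Pop}^t(\sigma_0)$. *Step $t$* takes $\sigma_t$ to $\sigma_{t+1}$. Write $p_t(z)$ for the position of the entry $z$ at time $t$.

*Bond* $i$ lies between positions $i$ and $i+1$. It is a *descent* at time $t$ if $\sigma_t(i)>\sigma_t(i+1)$, and an *ascent* otherwise. An entry with two neighbours is a *peak* if it exceeds both, a *valley* if it is smaller than both, and *resting* otherwise.

The *mirror image* of $\sigma$ is the word $j\mapsto 1-\sigma(n+1-j)$. Mirroring commutes with $\mathsf{Pop}$. It exchanges left with right, large with small, and peaks with valleys.

The following facts are well known.

**Lemma 1.**

1. *If $z<z'$ and $z$ is to the left of $z'$, this remains so forever. In particular, two entries cross at most once.*
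2. *If $i$ is a descent of $\mathsf{Pop}(\sigma)$, then $i$ is an ascent of $\sigma$, and $i-1$ or $i+1$ is a descent of $\sigma$.*
3. *Every run of $\sigma_t$ has length at most $3$. Hence entries move at most two places per step.*

*Proof.* Part 1 and the first half of part 2 are immediate. If none of $i-1,i,i+1$ is a descent of $\sigma$, then positions $i$ and $i+1$ do not change. This proves part 2. Three consecutive descents of $\mathsf{Pop}(\sigma)$ would all be ascents of $\sigma$, contradicting part 2 for the middle one. ∎

For $u\in[0,1]$ and $0\le i\le n$, define
$$H_t^u(i)=\#\{j\le i:\sigma_t(j)>u\}-\#\{j\le i:\sigma_t(j)\le u\},\qquad G_t^u(i)=H_t^u(i)+t .$$
These functions are $1$-Lipschitz in $i$. A *threshold* is a number in $(0,1)$ that is not an entry. For an entry $z$, the symbols $z^-$ and $z^+$ denote thresholds just below and just above $z$.

Call $(i,r)$ *idle* if bond $i$ is an ascent at both times $r$ and $r+1$.

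**Lemma 2.** *For every $u$ and every bond $i$,*
$$G_t^u(i)\ \ge\ G_0^u(i)-1+\#\{r\le t-2:\ (i,r)\text{ is idle}\}. \tag{1}$$
*If $2t<i<n-2t$, there are numbers $c_j\in[0,\infty]$, independent of $u$, such that*
$$G_t^u(i)=\max_{|j-i|\le 2t}\big(G_0^u(j)-c_j\big)\quad\text{for all }u. \tag{2}$$

*Proof.* If $i$ is an ascent at time $r$, then step $r$ increases $G^u(i)$ by $1$. If $i$ is a descent, exactly one entry crosses bond $i$ in each direction, so $G^u(i)$ decreases by at most $1$. A bond is never a descent at two consecutive times. This gives (1).

For (2), put $(i_-,i_+)=(i-1,i+1)$ if $i$ is an ascent at time $r$. If $i$ is a descent, let its run occupy positions $i_-+1,\dots,i_+$. Over an increasing stretch of a word, every height function is V-shaped. Apply this to $\sigma_r$ in the first case and to $\sigma_{r+1}$ in the second. In both cases,
$$H_{r+1}^u(i)=\max_{j\in\{i_-,i_+\}}\big(H_r^u(j)-|i-j|\big). \tag{3}$$
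The indices $i_\pm$ do not depend on $u$, and $1\le|i-i_\pm|\le2$. Iterating gives (2). ∎

### Typical words

Fix the parameters
$$\lambda=\lceil\log^2n\rceil,\qquad \delta=1/\lceil n^{1/38}\rceil,$$
$$w=\frac{\lambda^3}{\delta^2},\quad V=\frac{\lambda w}{\delta},\quad K=\lambda V,\quad \ell=\lambda^3K^2,\quad L=\frac{\ell^2}{K},\quad t_0=\lambda^3L^4 .$$
Then $t_0=\lambda^{87}\delta^{-36}=o(\delta n)$. All implied constants below are absolute. The *oscillation* of a function on an interval is its maximum minus its minimum there.

Call $\sigma_0$ *typical* if the numbers $\frac12+k\delta$, for integers $|k|\le4$, are thresholds and the following two conditions hold.

* **(R1)** Let $J$ be an interval of positions, let $U\subseteq[0,1]$ be an interval, and put $\mu=|J||U|$. Then the number of $j\in J$ with $\sigma_0(j)\in U$ differs from $\mu$ by at most $\lambda(1+\sqrt\mu)$.
* **(R2)** If $v\le u$ and at least one of $u,v$ lies in $(\frac15,\frac45)$, then $H_0^u+H_0^v$ has oscillation at least $\sqrt\ell/\lambda$ on every interval $[i,i+\ell]\subseteq[0,n]$.

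Typicality is preserved by mirroring. The count in (R1) lies between $\mu/2-\lambda^2$ and $3\mu/2+\lambda^2$. Condition (R1) also gives
$$H_0^u(j)-H_0^u(i)=(1-2u)(j-i)+O\big(\lambda\sqrt{|j-i|}\big). \tag{4}$$
By the choice of $w$, it follows that
$$H_0^u(j)<H_0^u(i)-1\qquad\text{whenever } u\ge\tfrac12+\delta\text{ and } j-i\ge w. \tag{5}$$

Let $X=(X_1,\dots,X_n)$ have independent uniform entries. Their relative order is a uniform permutation.

**Lemma 3.** *With probability at least $1-e^{-c\log^2n}$, the word $X$ satisfies (R1), all its runs have length at most $\lambda/4$, and $\sigma_0=\mathsf{Pop}(X)$ is typical.*

*Proof.* The probability of a longer run is at most $n/\lfloor\lambda/4\rfloor!$.

For fixed $J$ and $U$, Bernstein's inequality shows that the count for $X$ deviates from $\mu$ by more than $\frac\lambda8(1+\sqrt\mu)$ with probability at most $2e^{-c\lambda}$. Take a union bound over all $J$ and all $U$ with endpoints in $\frac1n\mathbb Z$. Sandwiching a general $U$ between two such intervals gives (R1) for $X$, with $\lambda/2$ in place of $\lambda$. Applying $\mathsf{Pop}$ changes a count by at most $\lambda/2$, since only the two runs at the ends of $J$ matter. This proves (R1) for $\sigma_0$.

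For (R2), first take $v\le u$ in $\frac1n\mathbb Z$, with one of them in $[\frac16,\frac56]$. For the word $X$, the increments of $H^u+H^v$ are independent, identically distributed and bounded, and their variance is bounded away from zero. By the Berry–Esseen theorem, a sum of $\ell/\lambda$ increments has absolute value at least $c\sqrt{\ell/\lambda}$ with probability at least $\frac12$.

An interval of length $\ell$ contains $\lambda$ independent such sums. So the oscillation on it is at least $c\sqrt{\ell/\lambda}$, except with probability $2^{-\lambda}$. Take a union bound over the intervals and over $u,v$. Rounding $u$ and $v$, and applying $\mathsf{Pop}$, change the heights by $O(\lambda)$. Finally, $c\sqrt{\ell/\lambda}-O(\lambda)\ge\sqrt\ell/\lambda$. ∎

In Sections 3–5, $\sigma_0$ is a fixed typical word and all arguments are deterministic. All times in those sections are at most $t_0$. A position or bond is *central* if it is at distance at least $3t_0$ from both ends.

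## 3. Tracks

Fix a threshold $u$. A bond is *high* at time $t$ if both of its entries exceed $u$. We trace high bonds backwards in time.

Suppose $i\le n-2$ is high at time $t+1$. Define its *parent* to be

* $i-1$, if positions $i-1,i,i+1$ form a run of $\sigma_t$ and $\sigma_t(i+1)<u$;
* $i+1$, otherwise.

**Lemma 4.** *The parent $i'$ is high at time $t$, and $G_t^u(i')=G_{t+1}^u(i)$. Distinct high bonds have distinct parents.*

*Proof.* In the first case $\sigma_t(i)=\sigma_{t+1}(i)>u$. So the signs of the run relative to $u$ change from $++-$ to $-++$. Hence $i-1$ is high at time $t$, and $H_{t+1}^u(i)=H_t^u(i-1)-1$.

In the second case, the run of $\sigma_t$ containing position $i+1$ lies entirely above $u$. Indeed, if it starts at $i$ or $i+1$, its minimum is $\sigma_{t+1}(i)$ or $\sigma_{t+1}(i+1)$. If it starts at $i-1$, its minimum is $\sigma_t(i+1)$, which exceeds $u$ because we are not in the first case.

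The entry $\sigma_t(i+2)$ either belongs to this run or exceeds $\sigma_t(i+1)$. So $i+1$ is high at time $t$. Bond $i$ is either an ascent or interior to this run, so $H_{t+1}^u(i)=H_t^u(i)=H_t^u(i+1)-1$.

Two bonds could share a parent only if they were $i$ and $i-2$, with $i$ in the first case. But then $\sigma_{t+1}(i-1)<u$, so $i-2$ is not high. ∎

Start from a central bond $i_s$ that is high at time $s$, and take parents repeatedly. The resulting sequence $i_0,\dots,i_s$ is a *$u$-track*. Its *retreat* is $i_0-i_s$. The function $G^u$ is constant along a track. Two $u$-tracks ending at different bonds at time $s$ occupy different bonds at every time.

Step $t$ of a track is a *left step* if $i_{t+1}=i_t-1$, and a *right step* if $i_{t+1}=i_t+1$. At a right step, positions $i_t,i_t+1,i_t+2$ form a run of $\sigma_t$. Bond $i_{t+1}$ is then an ascent at time $t+1$, so two right steps are never consecutive. Consequently
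$$i_s-1\le i_t\le i_0+1\qquad(0\le t\le s). \tag{6}$$

The mirror image of a track is a *low track*. It consists of bonds with both entries below the threshold, and its *advance* is its final bond minus its initial bond.

We will often use the following observation. Suppose the entry $b$ at a central position $x$ is not a peak at time $s$. Then $b$ has a larger neighbour. So for every threshold $u<b$, a $u$-track ends at time $s$ at bond $x-1$ or $x$, and $b$ is the smaller entry of that bond.

**Lemma 5 (barriers).** *Suppose $b$ is not a peak at time $s$ and $x=p_s(b)$ is central. If $z<b$ and $p_0(z)\le x-2$, then $p_s(z)<x$.*

*Proof.* Take a $b^-$-track ending at $x-1$ or $x$. By (6), $p_0(z)\le i_0$. Whenever $p_t(z)\le i_t$, the inequality is strict, because $\sigma_t(i_t)>z$. The run of $z$ then ends before position $i_t$, so $p_{t+1}(z)\le i_t-1\le i_{t+1}$. By induction, $p_s(z)<i_s\le x$. ∎

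**Lemma 6 (drift).**

1. *If $u\ge\frac12+\delta$, every $u$-track has retreat at most $w$.*
2. *If $z>\frac12+\delta$ and $p_t(z)$ is central, then $p_t(z)\ge p_0(z)-w$.*

*Proof.* For part 1, (1) gives $G_0^u(i_0)=G_s^u(i_s)\ge G_0^u(i_s)-1$. Now apply (5).

For part 2, put $i=p_t(z)$, and let $j$ attain the maximum in (2) for $u=z^-$. Suppose $j<p_0(z)$. Then $G_0^{z^+}(j)=G_0^{z^-}(j)$, so (2) gives $G_t^{z^+}(i)\ge G_t^{z^-}(i)$. This is impossible, because $G_t^{z^+}(i)=G_t^{z^-}(i)-2$. Hence $j\ge p_0(z)$.

By (2) and (1), $G_0^{z^-}(j)\ge G_t^{z^-}(i)\ge G_0^{z^-}(i)-1$. So (5) gives $j-i<w$. ∎

The next lemma says that almost every entry which passes a track of small retreat does so at a right step.

**Lemma 7 (passing a track).** *Let $i_0,\dots,i_s$ be a track with retreat at most $m$, where $m\ge1$. Among the entries $z$ with $p_0(z)<i_0$ and $p_s(z)\ge i_s$, all but at most $12m$ satisfy $p_t(z)=i_t$ for some right step $t$.*

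*Proof.* Call a left step *regular* if it is immediately preceded and immediately followed by right steps. If there are $r$ right steps, there are at most $r+m$ left steps. At least $r-1$ of these are immediately preceded by a right step, and at least $r-1$ are immediately followed by one. So at most $2(m+1)\le4m$ left steps are irregular.

Put $e_t=i_t+1$ if $t<s$ and step $t$ is a right step. Put $e_t=i_t$ otherwise. For each $z$ in the statement, there is a $t$ with
$$p_t(z)<e_t\quad\text{and}\quad p_{t+1}(z)\ge e_{t+1}.$$
There are three cases.

* *Step $t$ is a right step.* Then $e_t=e_{t+1}$ is the middle position of a run of length $3$. This forces $p_t(z)=i_t$.
* *Step $t$ is a regular left step.* Then $e_t=e_{t+1}$ was the middle position of a run of length $3$ at time $t-1$. So bond $e_t-1$ is an ascent at time $t$, and nothing crosses it. This case cannot occur.
* *Step $t$ is an irregular left step.* Then $e_{t+1}\ge e_t-1$, so $e_t-3\le p_t(z)\le e_t-1$.

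The last case accounts for at most $3\cdot4m$ entries. ∎

## 4. The transport lemma

Fix a time $s$. Write $p(z)=p_0(z)$ and $q(z)=p_s(z)$.

**Lemma 8.** *Let $\theta$ be a threshold, let $m\ge\lambda^2$ be an integer, and let $[x_1,x_2]$ be an interval whose positions and adjacent bonds are central. Suppose $b=\sigma_s(x_2)>\theta$. Let $E$ be the set of entries $z\in(\theta,b)$ with $q(z)\in[x_1,x_2]$. Assume:*

* *(i) neither $b$ nor any member of $E$ is a peak at time $s$;*
* *(ii) every $u$-track with $u\ge\theta$ that ends at time $s$ at a bond in $[x_1-1,x_2]$ has retreat at most $m$;*
* *(iii) $q(z)\ge p(z)-m$ for all $z\in E$.*

*Then*
$$(q(z)-p(z))(b-z)\le Cm\qquad\text{for all }z\in E. \tag{7}$$
*Moreover, only $O(m\log n)$ entries $z\in(\theta,b]$ satisfy $p(z)<x_1\le q(z)$.*

*Proof.* To prove (7), choose $z_0\in E$ maximizing its left side. Put
$$D=q(z_0)-p(z_0),\qquad \varepsilon=b-z_0,\qquad A=D\varepsilon .$$
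We may assume $A\ge100m$. By maximality,
$$q(z)-p(z)\le2D\qquad\text{for all }z\in E\text{ with }z<z_0+\varepsilon/2. \tag{8}$$
Let $d=\lfloor D/3\rfloor$, and define three sets of entries:
$$
\begin{aligned}
B_1&=\{z\in(z_0,\,z_0+\tfrac\varepsilon4):\ p(z_0)<p(z)\le p(z_0)+d\},\\
B_2&=\{z\in(z_0+\tfrac\varepsilon4,\,z_0+\tfrac\varepsilon2):\ p(z_0)+d<p(z)\le p(z_0)+2d\},\\
S&=\{z\in E\cap(z_0,\,z_0+\tfrac\varepsilon2):\ q(z_0)<q(z)\le q(z_0)+2D\}.
\end{aligned}
$$
By Lemma 1, at all times $z_0$ is to the left of all of $B_1$, and all of $B_1$ is to the left of all of $B_2$.

*Sizes of the sets.* Let $z\in B_1\cup B_2$. Then $p(z)<q(z_0)-2\le x_2-2$, so Lemma 5 gives $q(z)<x_2$. Also $q(z)>q(z_0)$. Hence $z\in E$, and (8) gives $z\in S$. Thus $B_1\cup B_2\subseteq S$.

By (8) and (iii), the members of $S$ start in an interval of at most $4D+m$ positions. So (R1) gives
$$|B_1|,\ |B_2|\ \ge\ \frac A{32}-\lambda^2\ \ge\ \frac A{50},\qquad |S|\le4A. \tag{9}$$

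*Double counting.* By (i), each $z'\in S$ is the smaller entry of some bond at time $s$. Let $\Gamma(z')$ be the $z_0^+$-track ending at such a bond. These tracks are distinct. By (ii) and Lemma 7, each has at most $12m$ exceptional entries.

Fix $z\in B_2$, and put $S_z=\{z'\in S:q(z')<q(z)\}$. Note that $B_1\subseteq S_z$. Let $z'\in S_z$, and write $\Gamma(z')=(i_t)$. By (6),
$$p(z)<q(z_0)-2<i_0,\qquad\text{and}\qquad q(z)>i_s .$$
Suppose $z$ is not exceptional for $\Gamma(z')$. Then $p_t(z)=i_t$ at some right step $t$. During that step $z$ crosses the entry $y=\sigma_t(i_t+1)$, and $z_0<y<z$.

We claim that $y\in S_z\setminus B_1$. At time $t$, the entry $y$ is to the right of $z$. So $y\notin B_1$, and $y$ is to the right of $z_0$. Since $y>z_0$, it stays to the right of $z_0$. After step $t$, it stays to the left of $z$. Thus $q(z_0)<q(y)<q(z)$, which proves the claim.

The assignment $z'\mapsto y$ is injective. Indeed, $y$ and $z$ cross only once, so $y$ determines $t$. It therefore determines the bond $i_t=p_t(z)$, and hence the track.

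It follows that $z$ is exceptional for at least $|S_z|-|S_z\setminus B_1|=|B_1|$ of the tracks. Summing over $z\in B_2$ gives
$$|B_1|\,|B_2|\le12m\,|S| .$$
With (9), this yields $A\le120000\,m$ and proves (7).

*The last assertion.* Let $z\in(\theta,b]$ satisfy $p(z)<x_1\le q(z)$. Apart from at most two entries, we have $z<b$ and $p(z)\le x_2-2$. Then $z\in E$ by Lemma 5, so $(x_1-p(z))(b-z)\le Cm$.

For each $k\ge0$, those $z$ with $2^k\le x_1-p(z)<2^{k+1}$ have values in an interval of length $Cm2^{-k}$. By (R1) there are $O(m)$ of them. Sum over the $O(\log n)$ values of $k$. ∎

## 5. Large entries separate

**Proposition 9.** *Let $i^*$ be a bond at distance at least $10t_0$ from both ends. At time $t_0$, its two entries are not both larger than $\frac12+4\delta$, and not both smaller than $\frac12-4\delta$.*

*Proof.* By mirror symmetry it suffices to rule out the first possibility. Suppose both entries exceed $\frac12+4\delta$. Put
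$$I=[i^*-2L,\ i^*+2L],\qquad I'=[i^*-L,\ i^*],\qquad \theta=\tfrac12+2\delta .$$
Every position and bond to which we apply the preceding lemmas will be central.

**Step 1: a quiet period.** Apply (1), (2) and (4) with $u=\frac12$. They show that each central bond is idle at most $O(\lambda\sqrt{t_0})$ times up to time $t_0-2$. So there are $O(L\lambda\sqrt{t_0})$ such idle pairs $(i,r)$ with $|i-i^*|\le13L$. By the choice of $t_0$, this number is $o(t_0/L)$.

Hence there is a time $s\in[5L,\ t_0-5L-2]$ such that no pair $(i,r)$ with
$$|i-i^*|\le13L,\qquad|r-s|\le5L$$
is idle. In this box, every bond alternates between ascent and descent.

A peak is the first entry of its run, and it moves to the last position of that run. Since ascents and descents are exchanged, it is again a peak. So within the box:

* peaks remain peaks and move right by one or two places per step;
* valleys remain valleys and move left by one or two places per step;
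* resting entries remain resting and do not move.

An entry that is in $I$ at time $s$ stays within $12L$ of $i^*$ during $[s-5L,s+5L]$. So it has the same type throughout this period.

Take a peak and a non-peak that are both in $I$ at time $s$. They are at most $4L$ apart. The peak is therefore on the left at time $s-5L$ and on the right at time $s+5L$. By Lemma 1, it is the larger of the two. The mirror argument applies to valleys. Thus, among the entries in $I$ at time $s$,
$$\text{every peak exceeds every non-peak, and every valley is below every non-valley.} \tag{10}$$
From now on, types refer to time $s$, and $p=p_0$, $q=p_s$.

**Step 2: resting entries are dense.** Consider the $(\frac12+4\delta)$-track ending at $i^*$ at time $t_0$. Let $b^*$ be the smaller entry of its bond at time $s$. Then $b^*>\frac12+4\delta$, and $b^*$ is not a peak. By (6) and Lemma 6, its position $x^*=q(b^*)$ lies in $[i^*-1,\ i^*+w+2]$.

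Apply Lemma 8 to the interval $[i^*-2L,\,x^*]$, with threshold $\frac12+\delta$ and $m=w$. Hypothesis (i) follows from (10). Hypotheses (ii) and (iii) follow from Lemma 6.

Let $z\in(\frac12+\delta,\frac12+3\delta)$ be an entry with $i^*-2L+w\le p(z)\le i^*-3$. Lemmas 5 and 6 give $q(z)\in[i^*-2L,\,x^*]$. Since $b^*-z\ge\delta$, inequality (7) and Lemma 6 give
$$|q(z)-p(z)|=O(w/\delta)=o(V).$$
By (10), $z$ is not a peak. If it were a valley, then $p_{s+5L}(z)\le q(z)-5L<p(z)-w$, contrary to Lemma 6. So $z$ is resting.

Take any $V$ consecutive positions in $[i^*-2L,\,i^*]$. By (R1), their middle third initially contains an entry in $(\frac12+\delta,\theta)$ and an entry in $(\theta,\frac12+3\delta)$. So at time $s$ these $V$ positions contain a resting entry below $\theta$ and a resting entry above $\theta$. In particular, by (10),
$$\text{all peaks in $I$ exceed }\theta,\text{ and all valleys in $I$ are below }\theta. \tag{11}$$

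**Step 3: control of the entries below $\theta$.** For every $x\in I'$ we claim:

* (a) If $z<\theta$ and $q(z)\ge x$, then $p(z)\ge x-3V$.
* (b) Every low track with threshold at most $\theta$ that ends at time $s$ at bond $x-1$ or $x$ has advance at most $3V$.
* (c) $|G_s^\theta(x)-G_0^\theta(x)|=O(V)$.

By Step 2, there is a resting entry above $\theta$ at some position $x'\in[x-2V,\,x-3]$. Lemma 5, applied to this entry, gives (a).

Let $(i_t)$ be a $\theta$-track ending at $x'-1$ or $x'$, and let $(j_t)$ be a low track as in (b). The bonds $i_t$ and $j_t$ never share a position, so $|j_t-i_t|\ge2$. The difference $j_t-i_t$ changes by at most $2$ per step and is positive at time $s$. It is therefore always at least $2$. By (6), $j_0\ge i_0+2\ge x'$. This proves (b).

Finally, $G_s^\theta(i_s)=G_0^\theta(i_0)$. Both $i_s$ and $i_0$ are within $O(V)$ of $x$, by (6) and Lemma 6. The Lipschitz property gives (c).

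**Step 4: few medium entries are transported.** For $x\in I'$, define
$$
\begin{aligned}
b(x)&=\max\big(\{\theta\}\cup\{\text{resting entries at positions in }(x,\,i^*]\}\big),\\
a(x)&=\min\big(\{\theta\}\cup\{\text{resting entries at positions in }(i^*-L,\,x]\}\big).
\end{aligned}
$$
Both functions are nonincreasing, and $a\le\theta\le b$.

Say that $z$ is *carried right* across bond $x$ if $p(z)\le x<q(z)$. Say that it is *carried left* if $q(z)\le x<p(z)$. We have the following bounds.

| Entries | Direction | Number carried across $x$ | Reason |
|---|---|---|---|
| above $\theta$ | left | at most $w$ | Lemma 6 |
| below $\theta$ | right | at most $3V+1$ | (a) |
| in $(\theta,b(x)]$ | right | $O(w\log n)$ | Lemma 8 |
| in $[a(x),\theta)$ | left | $O(V\log n)$ | mirror of Lemma 8 |

The third row is empty if $b(x)=\theta$. Otherwise, use the interval from $x+1$ to the position of $b(x)$, with $m=w$. The hypotheses hold by (10) and Lemma 6.

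The fourth row is empty if $a(x)=\theta$. Otherwise, use the interval from the position of $a(x)$ to $x$, with $m=3V$. The mirrored hypotheses hold by (10), (b) and (a).

All four bounds are $O(K)$. The difference $H^u(x)-H^\theta(x)$ is, up to sign, twice the number of entries between $\theta$ and $u$ at positions at most $x$. Together with (c), this gives
$$|G_s^u(x)-G_0^u(x)|=O(K)\qquad\text{for all }x\in I'\text{ and }a(x)\le u\le b(x). \tag{12}$$

**Step 5: the contradiction.** Divide $I'$ into $L/\ell=\ell/K$ intervals of length $\ell$. The total decrease of $a+b$ over $I'$ is at most $1$. So on one of these intervals, say $[x_1,x_2]$, each of $a$ and $b$ decreases by at most $K/\ell$. Put
$$u=b(x_2),\qquad v=a(x_1),\qquad J=(x_1,x_2].$$
Then $a(x)\le v\le\theta\le u\le b(x)$ for every $x\in[x_1,x_2]$. So (12) applies there to both $u$ and $v$. By (10) and (11), every peak in $J$ exceeds $u$, and every valley in $J$ is below $v$.

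We claim that all but $O(K)$ resting entries in $J$ lie in $(v,u]$. A resting entry in $J$ that exceeds $u$ lies in $(u,b(x_1)]$, an interval of length at most $K/\ell$. It either started in $J$, or was carried right across $x_1$, or was carried left across $x_2$. By (R1) and the table, each possibility accounts for $O(K)$ entries.

Likewise, a resting entry in $J$ that is at most $v$ lies in $[a(x_2),v]$. It either started in $J$, or was carried left across $x_2$, or was carried right across $x_1$. Again there are $O(K)$ such entries. This proves the claim.

The increment of $H_s^u+H_s^v$ on $J$ is therefore $+2$ at each peak, $-2$ at each valley, and $0$ at all but $O(K)$ other positions. Peaks and valleys alternate in any word. So $H_s^u+H_s^v$ has oscillation $O(K)$ on $[x_1,x_2]$. By (12),
$$H_0^u+H_0^v\ \text{ has oscillation }O(K)\text{ on }[x_1,x_2]. \tag{13}$$

It remains to check that (R2) applies. In $I$ at time $s$ there are no three consecutive descents. There are also no three consecutive ascents, since these would become three descents. So $J$ contains at least $\ell/4-O(1)$ peaks, all larger than $u$.

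By (12) at $x_1$ and $x_2$, the interval $J$ initially contained at least $\ell/4-O(K)$ entries larger than $u$. Now (R1) gives $u\le\frac34+o(1)$. Also $u\ge\theta>\frac12$.

So (R2) shows that the oscillation in (13) is at least $\sqrt\ell/\lambda=\sqrt\lambda\,K$. This contradicts (13) for large $n$. ∎

## 6. The speed limit

We state the next lemma abstractly so that it also applies in types $B$ and $D$. Let $\mathcal D_t$, for $t\ge t_0$, be finite sets of bonds of $\mathbb Z$ such that
$$\text{every }i\in\mathcal D_{t+1}\text{ lies outside }\mathcal D_t\text{ and has a neighbour }i\pm1\text{ in }\mathcal D_t. \tag{14}$$
A *block* at time $t$ is a maximal interval of positions joined by bonds of $\mathcal D_t$. Let $N_t$ be the number of parity changes in the increasing list of the elements of $\mathcal D_t$.

**Lemma 10.** *Suppose that, for every $t\ge t_0$, the positions $p_t$ and $p_{t+1}$ lie in the same block at time $t$. Then*
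$$|p_{t'}-p_t|\le t'-t+N_{t_0}+1\qquad(t_0\le t\le t').$$

*Proof.* Map each element of $\mathcal D_{r+1}$ to a neighbour in $\mathcal D_r$. This map changes the parity of every element. It is also weakly increasing. This is clear for elements at distance at least $2$. If $i$ and $i+1$ both lie in $\mathcal D_{r+1}$, then (14) forces their images to be $i-1$ and $i+2$. It follows that $N_{r+1}\le N_r$.

Put $j_t=p_t$. For $r\ge t$, let $j_{r+1}$ be the right end of the block at time $r$ that contains position $j_r+1$. By induction, $p_r\le j_r$.

Let $\Phi_r$ be the number of parity changes in the list consisting of $j_r$ followed by the elements of $\mathcal D_r$ greater than $j_r$. This list begins with
$$j_r,\ j_r+1,\ \dots,\ j_{r+1}-1,$$
and these terms account for $j_{r+1}-j_r-1$ parity changes.

Now map the list at time $r+1$ into the list at time $r$. Send $j_{r+1}$ to $j_{r+1}-1$, and send the other terms to neighbours as above. This map is weakly increasing and changes every parity. Its image lies in the part of the list from $j_{r+1}-1$ onwards. Hence
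$$\Phi_{r+1}\le\Phi_r-(j_{r+1}-j_r-1).$$
Summing gives $j_{t'}-j_t\le t'-t+\Phi_t$, and $\Phi_t\le N_{t_0}+1$. This bounds movement to the right. Movement to the left is symmetric. ∎

**Proposition 11.** *Let $\sigma_0$ be typical, and let $\mathcal D_t$ be the descent set of $\sigma_t$. Then $N_{t_0}=O(\delta n)$, and*
$$|p_t(z)-p_0(z)|\le t+O(\delta n)$$
*for every entry $z$ and every $t\ge0$.*

*Proof.* Call a bond *bad* if it is within $10t_0$ of an end, or if one of its entries at time $t_0$ lies in $[\frac12-4\delta,\frac12+4\delta]$. By (R1), there are $O(\delta n)$ bad bonds.

By Proposition 9, every other bond joins an entry above $\frac12$ to an entry below $\frac12$. So ascents and descents alternate along any stretch without bad bonds. If $i<i'$ are consecutive descents of different parity, then $[i,i']$ must contain a bad bond. This gives $N_{t_0}=O(\delta n)$.

Condition (14) holds by Lemma 1. An entry moves at most $2t_0=o(\delta n)$ places before time $t_0$. Lemma 10 controls its later movement. ∎

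## 7. Proofs of Theorems A and C

Let $\pi$ be the relative order of $X$, and put $\sigma_0=\mathsf{Pop}(X)$. We work on the event of Lemma 3.

Let $u$ be a threshold with exactly $k$ entries below it. The sorted word has height function $f(i)=|i-k|-k$. Every rearrangement has $H^u\ge f$, with equality at $0$ and $n$.

**Lemma 12.** *If $H_t^u(i)>f(i)$, there is a $j$ with*
$$H_0^u(j)>f(j)\qquad\text{and}\qquad H_t^u(i)\le H_0^u(j)-\max(t,|i-j|).$$
*This holds for any starting word, whether or not it is in the image of $\mathsf{Pop}$.*

*Proof.* Formula (3) holds for runs of any length. Follow its maximizing indices backwards from $(i,t)$. Each move has length at least $1$ and increases $H^u$ by its length. Since $f$ is $1$-Lipschitz, $H^u-f$ stays positive. So the path never reaches $0$ or $n$, and it continues to time $0$. Let $j$ be its endpoint. ∎

**Proof of Theorem A.** By (R1), some entry larger than $1-\delta$ lies in the first $\delta n$ positions of $\sigma_0$. Its position in the sorted word is $n-O(\delta n)$. Proposition 11 therefore gives
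$$T\ge n-O(\delta n)=n-O(n^{37/38}).$$
The bound $T\le n-1$ is Ungar's theorem. The lower bound on $\mathbb E\,T$ follows.

For the upper bound on $\mathbb E\,T$, put $\eta=1/(2\sqrt n)$. With probability at least $1-2\eta^2n=\frac12$, the word $X$ has no entry above $1-\eta$ in its first $\lfloor\eta n\rfloor$ positions, and no entry below $\eta$ in its last $\lfloor\eta n\rfloor$ positions. Assume this as well.

Suppose $\mathsf{Pop}^t(X)$ is unsorted. Then for some threshold $u$, with $k$ entries below it, its height at $k$ exceeds $-k$. Apply Lemma 12 with starting word $X$. For the resulting $j$, put
$$P=\#\{r\le j:X_r>u\},\qquad Q=\#\{r>j:X_r<u\}.$$
The height of $X$ at $j$ is $P+Q-k$, and $f(j)=|P-Q|-k$. So the lemma gives $P,Q\ge1$ and $P+Q>t$.

Put $\alpha=j/n$ and $\beta=1-u$. By mirror symmetry we may assume $\alpha+\beta\le1$. Since $P\ge1$, we have $\max(\alpha,\beta)>\eta$. The remaining $n-P-Q$ entries are those in the two other rectangles. The sum of their parameters $\mu$ in (R1) is
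$$n(\alpha+\beta-2\alpha\beta)\ \ge\ n(\alpha+\beta)/2\ \ge\ \eta n/2 .$$
So $n-t>\eta n/4-2\lambda^2$.

Thus $T\le n-\sqrt n/10$ with probability at least $\frac12-o(1)$. Since always $T\le n-1$, we obtain $\mathbb E\,T\le n-c\sqrt n$. ∎

**Proof of Theorem C.** Let $u$ be a threshold with $k$ entries below it. By (R1), $u=k/n+O(\lambda/\sqrt n)$. For $0\le t\le n$, let
$$Z=\#\{j\le i:\sigma_t(j)<u\}=\tfrac12\big(i-H_t^u(i)\big).$$

*Upper bound.* Clearly $Z\le\min(i,k)$. By Proposition 11, no entry has moved more than $t'=t+O(\delta n)$ places. The entries counted by $Z$ started at positions at most $i+t'$, so
$$Z\le u(i+t)+O(\delta n).$$
The entries above $u$ that started at positions at most $i-t'$ are still at positions at most $i$, so
$$i-Z\ge(1-u)(i-t)-O(\delta n).$$
Together these give $Z\le ui+t\min(u,1-u)+O(\delta n)$.

*Lower bound.* If $H_t^u(i)=f(i)$, then $Z=\min(i,k)$. Otherwise, Lemma 12 and (4) give, for some $m\ge t$,
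$$
\begin{aligned}
H_t^u(i)&\le(1-2u)i+|1-2u|\,m-m+O(\lambda\sqrt n)\\
&\le(1-2u)i-2t\min(u,1-u)+O(\lambda\sqrt n).
\end{aligned}
$$
Hence $Z\ge ui+t\min(u,1-u)-O(\lambda\sqrt n)$.

Therefore $Z=nF_{t/n}(i/n,k/n)+O(\delta n)$. The word $\sigma_t$ has the relative order of $\mathsf{Pop}^{t+1}(\pi)$, and this shift by one pass is absorbed in the error term. ∎

## 8. Proof of Theorem B

The bound $T\le h-1$ is [5, Theorem 1.3]. We prove the lower bound.

We use the usual signed permutations $\omega(1),\dots,\omega(n)$; see [3, §§8.1–8.2]. For $i\ge1$, the generator $s_i$ swaps positions $i$ and $i+1$, and it is a right descent exactly when $\omega(i)>\omega(i+1)$. The generator $s_0$ depends on the type.

* In type $B$, $s_0$ negates $\omega(1)$. It is a leaf of the Coxeter graph, attached to $s_1$.
* In type $D$, $s_0$ replaces $(\omega(1),\omega(2))$ by $(-\omega(2),-\omega(1))$. Both $s_0$ and $s_1$ are leaves attached to $s_2$.

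Put $\omega_t=\mathsf{Pop}^{t+1}(\omega)$.

**The descent sets satisfy (14).** Let $J=D_R(\omega)$. Then $\mathsf{Pop}(\omega)$ is the minimal element of its coset $\omega W_J$, so it has no right descent in $J$. If $s\notin J$ has no neighbour in $J$, then $w_0(J)$ fixes the simple root of $s$. So $s$ is not a descent of $\mathsf{Pop}(\omega)$ either.

Thus every descent of $\mathsf{Pop}(\omega)$ lies outside $J$ and has a neighbour in $J$. In particular, a leaf and its neighbour are never both descents of $\omega_t$.

In type $B$, add an unused position $0$ and put $\mathcal D_t=\{i\ge0:s_i\in D_R(\omega_t)\}$. Then (14) holds.

In type $D$, put $i\in\mathcal D_t$ for $i\ge2$ when $s_i$ is a descent of $\omega_t$. Put $1\in\mathcal D_t$ when $s_0$ or $s_1$ is a descent. If $1\in\mathcal D_t$, then $s_2$ is not a descent of $\omega_t$, so $1\notin\mathcal D_{t+1}$. The rest of (14) is immediate.

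In both types, the position of each absolute value changes only within a block. So Lemma 10 applies to these positions. An entry of $\omega_t$ can change sign only when $s_0$ is a descent. The neighbour of $s_0$ is then not a descent, so the entry must be in position $1$ or $2$.

**Comparison with type $A$.** Let $\tilde\omega(j)$ have the sign of $X_j-\frac12$, and let its absolute value be the rank of $|X_j-\frac12|$ among these $n$ numbers. Then $\tilde\omega$ is uniform in $B_n$ and has the same relative order as $X$.

In type $B$, take $\omega=\tilde\omega$. In type $D$, change the sign of the first entry if needed to make the number of negative entries even. This gives a uniform $\omega\in D_n$. Work on the event of Lemma 3.

Let $\tilde\omega_t$ be the result of applying the ordinary run-reversing map $t+1$ times to $\tilde\omega$. It has the same relative order as $\sigma_t$. We claim that $\omega_t$ and $\tilde\omega_t$ agree at all positions greater than $\lambda+3t$.

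For $t=0$, the word $X$ has an ascent at some bond in $[3,\lambda]$, and both maps act identically to the right of it. For the induction step, suppose the two words agree beyond position $m\ge\lambda$. One of the bonds $m+1,m+2,m+3$ is a common ascent, by Lemma 1. So the next words agree beyond position $m+3$.

Proposition 11 now shows that the sets $\mathcal D_t$ of the signed process satisfy
$$N_{t_0}=O(\delta n+t_0)=O(\delta n).$$

**An entry that must travel twice the length.** By (R1), some entry below $\delta$ lies in the last $\delta n$ positions of $\sigma_0$. The corresponding entry of $\omega_{t_0}$ is negative. Both its position and its absolute value are $n-O(\delta n)$.

Before the identity is reached, this entry must travel to position $1$ or $2$ to change sign. It must then travel to the position given by its absolute value. By Lemma 10, each of these two journeys takes at least $n-O(\delta n)$ steps. Hence
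$$T(\omega)\ge2n-O(\delta n)=h-O(n^{37/38}).\qquad∎$$

## References

1. M. Albert and V. Vatter, *How many pop-stacks does it take to sort a permutation?*, arXiv:2012.05275.
2. A. Asinowski, C. Banderier and B. Hackl, *Flip-sort and combinatorial aspects of pop-stack sorting*, Discrete Math. Theor. Comput. Sci. 22:2 (2021), #4.
3. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
4. C. Defant, *Fertility monotonicity and average complexity of the stack-sorting map*, arXiv:2003.05935.
5. C. Defant, *Pop-stack-sorting for Coxeter groups*, arXiv:2104.02675.
6. C. Defant, *Permutons from Demazure products*, arXiv:2505.15630.
7. C. Defant and N. Williams, *Crystal pop-stack sorting and type A crystal lattices*, arXiv:2109.08251.
8. L. Lichev, *Lower bound on the running time of Pop-Stack Sorting on a random permutation*, arXiv:2212.09316.
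9. P. Ungar, *2N noncollinear points determine at least 2N directions*, J. Combin. Theory Ser. A 33 (1982), 343–347.
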